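\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Det}{\mathcal{D}et\,}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Isometric immersions with mean curvature bounded on one side]{The geometry of isometric immersions\\ with mean curvature bounded on one side}
\author{Claude}
\date{Autonomous unpublished manuscript}

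\begin{abstract}
We prove that a one-sided bound on the mean curvature excludes the Nash--Kuiper phenomenon, with no H\"older or Sobolev assumption on the normal. A Lipschitz hypersurface of $\R^{n+1}$ which is isometric to a $C^2$ Riemannian manifold, and whose distributional mean curvature is bounded below, is semiconvex and satisfies the Gauss equation almost everywhere. Under such a bound, $C^1$ isometric immersions of flat domains are developable in every dimension, and $C^1$ isometric immersions of nonnegatively curved $2$-spheres are convex and unique up to congruence. In parallel, a $W^{1,2}$ function of two variables is convex if and only if its Laplacian and its very weak Hessian determinant are nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The classical rigidity theorems for isometric immersions rest on the Gauss equation, which expresses the intrinsic curvature as a quadratic function of the second fundamental form. It is the reason why a $C^2$ flat hypersurface is ruled \cite{HN}, and why a $C^2$ isometric image of a positively curved sphere is convex, hence unique up to congruence \cite{Po}. Nash and Kuiper \cite{Na,Ku} showed that none of this survives in the class $C^1$. There every short immersion of a compact $n$-manifold in $\R^{n+1}$ is a uniform limit of isometric ones. One would like a criterion which separates the geometric solutions from the others.

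When a nonlinear system has too many weak solutions, two kinds of criteria are commonly tried. One can require more regularity, or one can require an inequality, as the entropy condition does for conservation laws. For isometric immersions almost all the effort has gone in the first direction. Yet there is a natural inequality to consider. The mean curvature $H$ has divergence form, so it is defined as a distribution on every Lipschitz graph, and it makes sense to ask that $H\ge-\Lambda$. On a smooth hypersurface this combines with the Gauss equation to bound every principal curvature from below. On a rough hypersurface the deduction is unavailable, because the Gauss equation is exactly what is in doubt. This leads to the question: \textbf{does the Nash--Kuiper phenomenon occur among hypersurfaces whose mean curvature is bounded below?} We show that it does not, in any dimension.

\subsection{Recent developments}

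Borisov \cite{Bo} and Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} proved that $C^{1,\alpha}$ isometric immersions of positively curved spheres are rigid for $\alpha>2/3$. De Lellis and Pakzad \cite{DP} proved that flat surfaces are developable in the same range, and in the little H\"older class at the endpoint. These results have been extended to rough metrics \cite{Pa2} and to the space $W^{1+2/3,3}$ \cite{LPS,NN}. In the other direction, the Nash--Kuiper theorem holds locally for $\alpha<1/3$ on surfaces \cite{CHI} and for $\alpha<1/(2n-1)$ in dimension $n$ \cite{In}. Gromov \cite{Gr} has conjectured that the transition occurs at $\alpha=1/2$.

A second group of results assumes that the second derivatives are square integrable; see \cite{Ki,Pa1,LiP,JP} for flat domains and \cite{Sv,LMP,HV} for positive curvature. A third concerns $C^1$ surfaces with a bound on the area swept by the Gauss map. This is Pogorelov's theory of bounded extrinsic curvature \cite{Po}, continued by Shefel' \cite{Sh}. All three kinds of hypotheses are designed to give a meaning to the quadratic side of the Gauss equation. A lower bound on the trace of the second fundamental form does not obviously do so, and we know of no earlier rigidity theorem for $C^1$ isometric immersions under that assumption alone. Nor does the analogy with fluids predict one: for the Euler equations the usual energy inequalities do not restore uniqueness \cite{DS}.

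\subsection{The main result}

Throughout, $(M,g)$ is a Riemannian manifold of dimension $n\ge2$ with a metric of class $C^2$. We put
\[
a(p):=\frac{p}{\sqrt{1+|p|^2}},\qquad p\in\R^n.
\]

\begin{definition}\label{def:chart}
A map $u:M\to\R^{n+1}$ is a \emph{Lipschitz isometric immersion} if each point has a neighborhood $U$ on which, after a rigid motion of $\R^{n+1}$,
\[
u=(\Psi,v\circ\Psi),\qquad \nabla u^T\nabla u=g\quad\text{a.e.},
\]
where $\Psi$ is a bi-Lipschitz map of $U$ onto an open set $\Omega\subset\R^n$ and $v:\Omega\to\R$ is Lipschitz. We call $(\Psi,v)$ a \emph{graph chart}. The mean curvature of $u$ is \emph{bounded on one side} if each point has a graph chart in which
\begin{equation}\label{eq:H}
\dv a(\nabla v)\ge-\Lambda\qquad\text{in }\mathcal D'(\Omega)
\end{equation}
for some $\Lambda\ge0$. If one can always take $\Lambda=0$, then $u$ is \emph{mean convex}.
\end{definition}

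Every $C^1$ isometric immersion has graph charts. Condition \eqref{eq:H} holds whenever it holds in the barrier sense, that is, for all smooth graphs touching the graph of $v$ from above; see Appendix \ref{app:barrier}. A function $v$ is \emph{$c$-semiconvex} if $v+c|x|^2/2$ is locally convex.

\begin{theorem}\label{th:main}
Let $(\Psi,v)$ be a graph chart of a Lipschitz isometric immersion in which \eqref{eq:H} holds. Assume that $|\nabla v|\le L$ and that the sectional curvatures of $g$ on $U$ lie in $[-\kappa,\kappa]$. Then:
\begin{itemize}
\item[(i)] $v$ is $c$-semiconvex with $c=(1+L^2)^{3/2}\big(\Lambda+\sqrt{(n-1)\kappa}\,\big)$;
\item[(ii)] the second fundamental form, which by {\rm(i)} exists almost everywhere, satisfies the Gauss equation almost everywhere;
\item[(iii)] if $\Lambda=0$ and the Ricci curvature of $g$ is nonnegative, then $v$ is locally convex.
\end{itemize}
\end{theorem}

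For example, (ii) shows that no open subset of hyperbolic $n$-space, $n\ge3$, is isometric to a Lipschitz hypersurface with mean curvature bounded on one side. By van Heijenoort's theorem on locally convex hypersurfaces \cite{vH}, (iii) implies that a mean convex Lipschitz isometric immersion of a closed connected manifold with nonnegative Ricci curvature is an embedding onto the boundary of a convex body.

For $C^1$ immersions we recover the classical rigidity theorems with any value of $\Lambda$.

\begin{theorem}\label{th:flat}
Let $u$ be a $C^1$ isometric immersion of a domain of $\R^n$ into $\R^{n+1}$ with mean curvature bounded on one side. Then every point lies in the relative interior of an $(n-1)$-dimensional flat disk on which $\nabla u$ is constant.
\end{theorem}

\begin{theorem}\label{th:surf}
Let $u:M\to\R^3$ be a $C^1$ isometric immersion of a surface with mean curvature bounded on one side. Then $u$ has locally bounded extrinsic curvature, and its positive and negative extrinsic curvatures are the positive and negative parts of $K_g\,dA$. In particular:
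\begin{itemize}
\item[(i)] if $M$ is a flat plane domain, then $u$ is developable in the sense of \cite{DP}: each point either has a neighborhood on which $u$ is affine, or lies on a segment which extends to the boundary in both directions and along which $\nabla u$ is constant;
\item[(ii)] if $M$ is a sphere and $K_g\ge0$, then $u$ is an embedding onto a convex surface, and it is unique up to an isometry of $\R^3$.
\end{itemize}
\end{theorem}

Thus a $C^1$ isometric immersion of the round sphere is the standard one \emph{if and only if} its mean curvature is bounded on one side.

\begin{remark}
The hypotheses of Theorems \ref{th:flat} and \ref{th:surf} imply no H\"older or $W^{2,1}$ regularity, as cylinders over convex $C^1$ curves show. When $\Lambda>0$, continuity of the normal cannot be dropped. Indeed, reflect a small cap of the unit sphere in the plane of its boundary. The result is a nonconvex Lipschitz isometric sphere with $H\ge-2$.
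\end{remark}

\begin{remark}
We do not determine the H\"older threshold for general isometric immersions; that problem remains open. The sign in \eqref{eq:H} is what removes the need for an exponent. For comparison, suppose that $u\in C^{1,\alpha}$ is a flat surface and that $\Delta u$ is merely a measure. Interpolation gives $u\in W^{1+2/3,3}_{loc}$ when $\alpha>1/2$, and only then does \cite{LPS} apply. We do not know whether Theorem \ref{th:flat} holds with $\Lambda$ replaced by a function in $L^n$.
\end{remark}

The same method applies to the very weak Hessian determinant of a function of two variables,
\[
\Det D^2v:=\partial_{12}(\partial_1v\,\partial_2v)-\tfrac12\partial_{11}(\partial_2v)^2-\tfrac12\partial_{22}(\partial_1v)^2 .
\]
By \cite{LP}, its sign alone says nothing about the shape of a $C^1$ function.

\begin{theorem}\label{th:MA}
Let $\Omega\subset\R^2$ be open and $v\in W^{1,2}_{loc}(\Omega)$. Then $v$ is locally convex if and only if $\Delta v\ge0$ and $\Det D^2v\ge0$ in $\mathcal D'(\Omega)$.
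\end{theorem}

For a convex function, $\Det D^2v$ is the Monge--Amp\`ere measure. Hence the subharmonic very weak solutions of $\Det D^2v=\mu\ge0$ are exactly the Alexandrov solutions.

The proof of Theorem \ref{th:main} starts at a point where the graph is touched from above by a paraboloid. There the weak Harnack inequality shows that $v$ is within $O(r^2)$ of its tangent plane in the mean. This is not enough to localize the Gauss equation, whose weak form is quadratic in $\nabla v$: thin downward spikes are invisible in the mean, but may carry much Dirichlet energy. The key step is that the isometry forbids such spikes. It bounds the $C^{0,1/2}$ seminorm of the height over any nonvertical plane by the Dirichlet energy of that height. Together with Caccioppoli's inequality, this turns one-sided contact into two-sided contact. The contact points then form a set of positive measure, and the Gauss equation holds at almost all of them.

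Several ingredients are borrowed. The use of contact sets goes back to Alexandrov, Bakelman and Pucci and to Jensen \cite{Je}. Combining them with the Harnack inequality is central to Caffarelli's theory \cite{CC}, and Sch\"atzle \cite{Sc} used related arguments for varifolds. The blow-up which passes from a distributional determinant to a pointwise one is in the spirit of M\"uller \cite{Mu}. Monotonicity of the in-plane displacement is familiar from the theory of membranes \cite{CMM}, and we use the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} to bring it to the nonlinear setting.

Section \ref{sec:prel} collects facts on semiconvex functions. Section \ref{sec:tool} contains the argument with contact points, in an abstract form. In Section \ref{sec:sff} we prove the H\"older estimate and the pointwise Gauss equation, and in Section \ref{sec:proofs} we deduce Theorems \ref{th:main}--\ref{th:surf}. Theorem \ref{th:MA} is proved in Appendix \ref{app:MA}, and Appendix \ref{app:barrier} discusses the barrier condition.

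\section{Preliminaries: Semiconvex functions}\label{sec:prel}

\subsection{Notation}
We write $\fint$ for averages, $[z]_{1/2;B}$ for the $C^{0,1/2}$ seminorm on $B$, and $f_\e$ for mollification with a nonnegative kernel. For a symmetric matrix $A$ and a symmetric matrix field $S$, set
\begin{gather*}
\cG(A)_{ijkl}:=A_{ik}A_{jl}-A_{il}A_{jk},\\
\cR(S)_{ijkl}:=\tfrac12\big(\partial_{jk}S_{il}+\partial_{il}S_{jk}-\partial_{ik}S_{jl}-\partial_{jl}S_{ik}\big).
\end{gather*}
For smooth $w$ and $f$, direct computation gives
\begin{equation}\label{eq:R}
\cR(\sym\nabla w)=0,\qquad \cR(\nabla f\otimes\nabla f)=\cG(\nabla^2f).
\end{equation}
If $\nabla g(0)=0$, the curvature tensor of $g$ at $0$ is $\cR(g)(0)$. The Gauss equation at such a point reads $\cG(A)=\cR(g)(0)$. In the plane, $\cR(\nabla v\otimes\nabla v)_{1212}=\Det D^2v$.

We use two standard facts.
\begin{itemize}
\item[(S1)] If $v$ is semiconvex, then for a.e.\ $x$ there is a symmetric matrix $D$ such that $\nabla v(x')-\nabla v(x)-D(x'-x)$ is $o(r)$ in $L^\infty(B_r(x))$; see \cite{AA}.
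\item[(S2)] Let $\sigma_j$ be the $j$th elementary symmetric function of the eigenvalues, polarized to a $j$-linear form. The measures $\sigma_j(\nabla^2f_1,\dots,\nabla^2f_j)$ extend from smooth functions to $c$-semiconvex ones, and they are weakly continuous under locally uniform convergence. This follows by polarization from the weak continuity of the Monge--Amp\`ere measure, which for a convex $C^1$ function $\phi$ is $E\mapsto|\nabla\phi(E)|$.
\end{itemize}

\subsection{Semiconvexity through test functions}

\begin{lemma}\label{lem:touch}
If a continuous function $v$ is not $c$-semiconvex, there is a quadratic polynomial $Q$ such that $v-Q$ has a strict local maximum and $\nabla^2Q$ has an eigenvalue smaller than $-c$.
\end{lemma}

\begin{proof}
Adding $c|x|^2/2$, we may take $c=0$. After a rigid motion and the subtraction of an affine function, the domain contains a segment $[-b,b]\times\{0\}$ such that $v$ vanishes at its ends and is positive somewhere on it. For small $\e>0$ the function $v+\e(x_1^2-b^2)$ still has a positive maximum $m$ on the segment. Write $x=(x_1,x')$ and fix a closed cylinder $[-b,b]\times\overline{B_\eta}$ in the domain. For large $T$ the function $v+\e(x_1^2-b^2)-T|x'|^2$ is smaller than $m$ on the boundary of the cylinder, so it has an interior maximum point $\bar x$. Take
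\[
Q=-\e(x_1^2-b^2)+T|x'|^2+\tfrac\e2|x-\bar x|^2 .
\]
Then $v-Q$ has a strict maximum at $\bar x$, and $\partial_{11}Q=-\e$.
\end{proof}

\subsection{Semiconvex functions with vanishing minors}

We need the following consequence of the developability theorem of Jerrard and Pakzad \cite{JP}; for $n=2$ see \cite{Ki,Pa1}. If $F\in C^{1,1}$ and $\nabla^2F$ has rank at most one almost everywhere, then each point lies in the relative interior of an $(n-1)$-dimensional flat disk on which $\nabla F$ is constant.

\begin{lemma}\label{lem:ruled}
The same conclusion holds for a semiconvex function $f\in C^1$ with $\cR(\nabla f\otimes\nabla f)=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
We work in a ball on which $f$ is $c$-semiconvex, $c>0$. For $j\ge2$, the quantity $\sigma_j(X,X,Y,\dots,Y)$ is a linear combination of the entries of $\cG(X)$, with coefficients which are polynomials in $Y$. Take $X=\nabla^2f_\delta$ and $Y=\nabla^2f_\e$. By \eqref{eq:R}, $\cG(\nabla^2f_\delta)\to0$ in distributions as $\delta\to0$. Letting first $\delta$ and then $\e$ tend to zero, we obtain from (S2) that $\sigma_j(\nabla^2f,\dots,\nabla^2f)=0$.

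For $0<s<1/c$ the map $T_s:=\mathrm{id}+s\nabla f$ is the gradient of a uniformly convex $C^1$ function. It is therefore a homeomorphism onto an open set, and its inverse is a Lipschitz gradient. By (S2) and the previous paragraph,
\begin{equation}\label{eq:steiner}
|T_s(E)|=|E|+s\,\Delta f(E)\qquad\text{for all compact sets }E.
\end{equation}
Fix $s_0\in(0,1/c)$ and put $T=T_{s_0}$. Then $\nabla f\circ T^{-1}=(\mathrm{id}-T^{-1})/s_0$ is the gradient of a function $F\in C^{1,1}$, and $T_s\circ T^{-1}=\mathrm{id}+(s-s_0)\nabla F$. For $s$ near $s_0$ the area formula gives
\[
|T_s(E)|=\int_{T(E)}\det\big(I+(s-s_0)\nabla^2F\big).
\]
By \eqref{eq:steiner} this is affine in $s$. Since $T$ is a homeomorphism, $T(E)$ is an arbitrary compact subset of the image. Hence $\sigma_j(\nabla^2F)=0$ a.e.\ for every $j\ge2$, which means that $\nabla^2F$ has rank at most one. Finally, on a disk where $\nabla F$ is constant, the map $T^{-1}=\mathrm{id}-s_0\nabla F$ is a translation, and it carries the disk to one on which $\nabla f$ is constant.
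\end{proof}

\section{A toolbox for contact points}\label{sec:tool}

\subsection{Admissible functions}

\begin{definition}\label{def:adm}
A function $v\in C^0(\Omega)\cap W^{1,2}_{loc}(\Omega)$ is \emph{admissible} if for every compact $K\subset\Omega$ and every $P>0$ there are constants $C_0,\theta\ge1$ and $r_0>0$ with the following properties. For each affine function $\ell$ with $|\nabla\ell|\le P$, the difference $z=v-\ell$ satisfies:
\begin{itemize}
\item[(A)] $\dv(\mathbf a\nabla z)\ge-C_0$ in $\Omega$, for some measurable symmetric matrix field $\mathbf a$ with $C_0^{-1}I\le\mathbf a\le C_0I$;
\item[(B)] for all $x\in K$ and $r\le r_0$ we have $B_{\theta r}(x)\Subset\Omega$ and
\[
[z]^2_{1/2;B_r(x)}\le C_0\,r\Big(\fint_{B_{\theta r}(x)}|\nabla z|^2+r^2\Big).
\]
\end{itemize}
\end{definition}

\begin{definition}\label{def:reg}
A point $x$ is \emph{regular} for $v$ if there is a quadratic polynomial $q$ such that $r^{-2}(v-q)(x+r\,\cdot\,)\to0$ in $W^{1,2}(B_1)$ as $r\to0$. We then write $\nabla v(x):=\nabla q(x)$ and $\nabla^2v(x):=\nabla^2q$.
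\end{definition}

\subsection{One-sided contact is two-sided}

\begin{lemma}\label{lem:two}
Let $v$ be admissible, let $K\subset\Omega$ be compact, and let $P,L_1,r_1>0$. There are $C,r_2>0$ with the following property. Suppose that $x\in K$, that $\ell$ is affine with $|\nabla\ell|\le P$ and $\ell(x)=v(x)$, and that
\[
v-\ell\le L_1|\cdot-\,x|^2\qquad\text{in }B_{r_1}(x).
\]
Then for all $r\le r_2$,
\begin{equation}\label{eq:two}
\sup_{B_r(x)}|v-\ell|\le Cr^2,\qquad \fint_{B_r(x)}|\nabla v-\nabla\ell|^2\le Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=v-\ell$, center all balls at $x$, and let $E(r):=\fint_{B_r}|\nabla z|^2$. All radii below are smaller than some $r_2$ which, like the constants, is independent of $x$ and $\ell$.

The function $\zeta=16L_1r^2-z$ is nonnegative in $B_{4r}$. It satisfies $\dv(\mathbf a\nabla\zeta)\le C_0$ and $\zeta(x)=16L_1r^2$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\fint_{B_{2r}}\zeta\le Cr^2$. After renaming the radius,
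\begin{equation}\label{eq:L1}
\fint_{B_r}|z|\le Cr^2 .
\end{equation}
Let $0<\e<1$. Comparing $z(x')$, for $x'\in B_{2r}$, with its average on $B_{\e r}(x')\subset B_{3r}$, we get
\[
|z(x')|\le(\e r)^{1/2}[z]_{1/2;B_{3r}}+C\e^{-n}\fint_{B_{3r}}|z| .
\]
By (B) and \eqref{eq:L1},
\begin{equation}\label{eq:sup}
\sup_{B_{2r}}|z|^2\le C\e\,r^2E(3\theta r)+C\e^{-2n}r^4 .
\end{equation}
Next test (A) with $\eta^2(z-\inf_{B_{2r}}z)\ge0$, where $\eta$ is a cutoff between $B_r$ and $B_{2r}$. This gives Caccioppoli's inequality
\[
E(r)\le Cr^{-2}\sup_{B_{2r}}|z|^2+Cr^2 .
\]
Combining it with \eqref{eq:sup} and fixing $\e$ small enough, we find that $m(r):=r^{-2}E(r)$ satisfies
\[
m(r)\le\tfrac12\,m(3\theta r)+C .
\]
Since $\nabla v\in L^2_{loc}$ and $|\nabla\ell|\le P$, the function $m$ is bounded on $[r_2,3\theta r_2]$, uniformly in $x$ and $\ell$. By iteration it is bounded on $(0,r_2]$. This is the second estimate in \eqref{eq:two}, and the first now follows from \eqref{eq:sup}.
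\end{proof}

\subsection{A criterion for semiconvexity}

\begin{proposition}\label{prop:contact}
Let $v$ be admissible, and let $Q$ be a quadratic polynomial such that $v-Q$ has a strict local maximum. Then the regular points $x$ with $\nabla^2v(x)\le\nabla^2Q$ contain a set of positive measure.
\end{proposition}

\begin{proof}
Let $\bar x$ be the only maximum point of $v-Q$ on $\overline{B_{2\rho}(\bar x)}\subset\Omega$. Choose $\delta>0$ so small that, whenever $|\xi|\le\delta$, all the maximum points of $v(x)-Q(x)-\xi\cdot x$ on this ball lie in $\overline{B_\rho(\bar x)}$. Let $Z$ be the compact set of all these points, as $\xi$ varies.

If $x\in Z$ corresponds to $\xi$, then Lemma \ref{lem:two} applies at $x$, with uniform constants, to the affine function $\ell_x$ of slope $p(x):=\nabla Q(x)+\xi$. In particular $v$ is differentiable at $x$ with gradient $p(x)$, so $x$ determines $\xi$. For nearby $x,x'\in Z$, the first estimate in \eqref{eq:two} gives $|\ell_x-\ell_{x'}|\le C|x-x'|^2$ on $B_{|x-x'|}(x)$. Therefore $|p(x)-p(x')|\le C|x-x'|$. The Lipschitz map $p-\nabla Q$ sends $Z$ onto $\overline{B_\delta}$, and so $|Z|>0$.

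Almost every $x\in Z$ is a density point of $Z$ at which $p|_Z$ has a differential $D$. Fix such a point and $0<\e<1$. For small $r$, every point of $B_r(x)$ lies within $\e r$ of $Z$. Let $\{x_i\}$ be a maximal $\e r$-separated subset of $Z\cap B_{2r}(x)$. The balls $B_{2\e r}(x_i)$ cover $B_r(x)$ with bounded overlap. On each of them, by \eqref{eq:two} and the differentiability of $p$,
\begin{gather*}
\fint_{B_{2\e r}(x_i)}|\nabla v-p(x_i)|^2\le C\e^2r^2,\\
|p(x_i)-p(x)-D(x'-x)|\le C\e r+o(r)\quad\text{for }x'\in B_{2\e r}(x_i).
\end{gather*}
We sum over $i$, let $r\to0$, and then let $\e\to0$. It follows that the functions $z_r(y):=r^{-2}(v-\ell_x)(x+ry)$ satisfy $\nabla z_r\to Dy$ in $L^2(B_1)$. Hence $D$ is symmetric. Since $|z_r(y)|\le C|y|^2$, we conclude that $z_r\to\frac12\,y\cdot Dy$ in $W^{1,2}(B_1)$. Thus $x$ is regular and $\nabla^2v(x)=D$. Finally $z_r(y)\le\frac12\,y\cdot\nabla^2Q\,y$ by the definition of $Z$, so $D\le\nabla^2Q$.
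\end{proof}

Lemma \ref{lem:touch} and Proposition \ref{prop:contact} give at once:

\begin{corollary}\label{cor:crit}
If $v$ is admissible and $\nabla^2v(x)\ge-cI$ at almost every regular point $x$, then $v$ is $c$-semiconvex.
\end{corollary}

\section{A second fundamental form for Lipschitz isometries}\label{sec:sff}

In this section $(\Psi,v)$ is a graph chart with $|\nabla v|\le L$. We fix a compact set $K\subset\Omega$ and a number $P\ge L$. Constants may depend on the chart, $g$, $K$ and $P$.

For $x\in K$ we use smooth coordinates $y$ on $M$, centered at $\Psi^{-1}(x)$, in which $g(0)=I$ and $\nabla g(0)=0$. They are obtained from finitely many fixed charts by affine and quadratic changes of variables. Thus they can be defined on a ball $B_{r_0}$ with $r_0\le1$ independent of $x$, and on that ball $|g-I|\le C|y|^2$ and $\Psi$ is bi-Lipschitz with uniform constants. The Jacobian of a bi-Lipschitz map of a ball has constant sign, and we orient the coordinates so that $\det\nabla\Psi>0$ a.e.

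Let $\ell$ be affine with slope $p$, $|p|\le P$. Put
\[
W:=\sqrt{1+|p|^2},\qquad N_p:=\frac{(-p,1)}{W},\qquad h:=\frac{(v-\ell)\circ\Psi}{W}.
\]
Up to a constant, $h=u\cdot N_p$ is the height of $u$ over the graph of $\ell$. Let $N$ be the upward unit normal of $u$.

\subsection{A monotone displacement}

We use the rigidity estimate of \cite{FJM}: for $\Phi\in W^{1,2}(B_r,\R^n)$ there is $R\in SO(n)$ such that
\[
\int_{B_r}|\nabla\Phi-R|^2\le C(n)\int_{B_r}\dist^2(\nabla\Phi,SO(n)).
\]

\begin{lemma}\label{lem:disp}
For each $r\le r_0$ there are $\lambda\in[1,1+Cr^2]$ and a Lipschitz map $w:B_r\to\R^n$ such that
\begin{gather}
|h(y)-h(y')|^2\le2\lambda\,\big(w(y)-w(y')\big)\cdot(y-y')\qquad\text{for }y,y'\in B_r,\label{eq:mon}\\
2\lambda\sym\nabla w=\nabla h\otimes\nabla h+\lambda^2I-g+\nabla w^T\nabla w\qquad\text{a.e.},\label{eq:strain}\\
\fint_{B_r}|\nabla w|^2\le C\Big(\fint_{B_r}|\nabla h|^4+r^4\Big).\label{eq:rot}
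\end{gather}
\end{lemma}

\begin{proof}
After a rotation taking $N_p$ to the last coordinate vector, and a translation, we have $u=(\Phi,h)$. Almost everywhere,
\begin{gather*}
\nabla\Phi^T\nabla\Phi=g-\nabla h\otimes\nabla h,\\
\det\nabla\Phi=\sqrt{\det g}\;N\cdot N_p,\qquad |\nabla h|_g^2=1-(N\cdot N_p)^2 .
\end{gather*}
We claim that
\begin{equation}\label{eq:dist}
\dist(\nabla\Phi,SO(n))\le C(|\nabla h|^2+r^2)\qquad\text{a.e. in }B_r .
\end{equation}
Where $N\cdot N_p>0$, the determinant of $\nabla\Phi$ is positive, so the left side is at most $|\nabla\Phi^T\nabla\Phi-I|$. Suppose instead that $N\cdot N_p\le0$. In the original coordinates both unit vectors have last component at least $b:=(1+P^2)^{-1/2}$. Hence $|N+N_p|\ge2b$, that is, $1+N\cdot N_p\ge2b^2$, and so $|\nabla h|_g^2\ge2b^2$. Since $\nabla\Phi$ is bounded, \eqref{eq:dist} holds in this case too.

Let $R$ be the rotation given by the rigidity estimate. Choose $\lambda\in[1,1+Cr^2]$ with $g\le\lambda^2I$ on $B_r$, and set $w(y):=\lambda y-R^T\Phi(y)$. Then \eqref{eq:rot} follows from \eqref{eq:dist}. Substituting $R^T\nabla\Phi=\lambda I-\nabla w$ in the formula for $\nabla\Phi^T\nabla\Phi$ gives \eqref{eq:strain}. Finally, $u$ is $\lambda$-Lipschitz on the convex set $B_r$. Denoting increments between $y$ and $y'$ by $\delta$, we therefore have
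\[
|\delta h|^2\le\lambda^2|\delta y|^2-|\lambda\,\delta y-\delta w|^2\le2\lambda\,\delta w\cdot\delta y . \qedhere
\]
\end{proof}

\subsection{The H\"older estimate}

\begin{proposition}\label{prop:adm}
If \eqref{eq:H} holds in the graph chart, then $v$ is admissible.
\end{proposition}

\begin{proof}
For $z=v-\ell$ we have $a(\nabla v)-a(p)=\mathbf a\nabla z$ with $\mathbf a=\int_0^1\nabla a(p+t\nabla z)\,dt$. This matrix field is symmetric and uniformly elliptic, so \eqref{eq:H} gives (A).

Property (B) uses only the isometry. Put $e(r):=\fint_{B_r}|\nabla h|^2+r^2$. Since $\nabla h$ is bounded, \eqref{eq:strain} and \eqref{eq:rot} give $\fint_{B_r}|\sym\nabla w|\le Ce(r)$. By the Korn--Poincar\'e inequality in $L^1$ \cite[Chapter II]{Te}, there is an affine map $w_0$ with skew-symmetric gradient such that $\tilde w:=w-w_0$ satisfies
\[
\fint_{B_r}|\tilde w|\le Cr\fint_{B_r}|\sym\nabla w|\le Cr\,e(r).
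\]
Inequality \eqref{eq:mon} is unchanged when $w$ is replaced by $\tilde w$. In particular $\tilde w$ is monotone:
\[
\tilde w(y)\cdot(y'-y)\le\tilde w(y')\cdot(y'-y).
\]
Fix $y\in B_{r/2}$ and a unit vector $\nu$, and average over $y'\in B_{r/4}(y+r\nu/4)\subset B_r$. We obtain $\tilde w(y)\cdot\nu\le C\fint_{B_r}|\tilde w|$. Thus $|\tilde w|\le Cr\,e(r)$ on $B_{r/2}$, and \eqref{eq:mon} yields
\[
|h(y)-h(y')|^2\le Cr\,e(r)\,|y-y'|\qquad\text{for }y,y'\in B_{r/2}.
\]
Since $z\circ\Psi=Wh$ and $\Psi$ is bi-Lipschitz, this is (B).
\end{proof}

\subsection{The Gauss equation at regular points}

Let $x$ be a regular point of $v$, and put $p=\nabla v(x)$ and $D=\nabla^2v(x)$. Note that $|p|\le L$. After discarding a null set of points $x$, we may assume that $\Psi$ is differentiable at $y=0$ and that $0$ is a Lebesgue point of $\nabla\Psi$, with value $J:=\nabla\Psi(0)$. Passing to the limit in the averages of
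\[
\nabla\Psi^T\big(I+\nabla v\otimes\nabla v\big)\nabla\Psi=g
\]
gives $J^T(I+p\otimes p)J=I$. The \emph{second fundamental form} at $x$, written in the orthonormal frame of the coordinates $y$, is given by the classical formula
\begin{equation}\label{eq:A}
A:=W^{-1}J^TDJ .
\end{equation}

\begin{proposition}\label{prop:gauss}
At every such point $\cG(A)=\cR(g)(0)$. If \eqref{eq:H} holds, then also $\tr A\ge-\Lambda$.
\end{proposition}

\begin{proof}
Take $\ell$ of slope $p$, so that $\nabla h=W^{-1}\nabla\Psi^T(\nabla v\circ\Psi-p)$. By Definition \ref{def:reg} and the differentiability of $\Psi$, the difference $\nabla v\circ\Psi-p-DJy$ is $o(r)$ in the quadratic mean on $B_r$. Since $\nabla\Psi$ is bounded and tends to $J$ in the mean,
\[
\fint_{B_r}|\nabla h-Ay|^2=o(r^2).
\]
As $\nabla h$ is bounded, $|\nabla h|^4\le C(r^4+|\nabla h-Ay|^2)$ on $B_r$. By \eqref{eq:rot}, the map $w$ of Lemma \ref{lem:disp} therefore satisfies $\fint_{B_r}|\nabla w|^2=o(r^2)$. Now \eqref{eq:strain} becomes
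\[
\fint_{B_r}\big|2\lambda\sym\nabla w-(Ay\otimes Ay+\lambda^2I-g)\big|=o(r^2).
\]
Apply $\cR$ to the matrix field inside the absolute value, and test with $r^{-n}\varphi(y/r)$, where $\varphi\in C_c^\infty(B_1)$ has integral one. The two derivatives cost a factor $r^{-2}$, so the result tends to zero. By \eqref{eq:R}, $\cR$ annihilates $\sym\nabla w$ and maps $Ay\otimes Ay$ to $\cG(A)$. Since $\cR(g)$ is continuous, $\cG(A)=\cR(g)(0)$.

The second derivatives of $a$ are bounded, so
\[
r^{-1}\big(a(\nabla v(x+r\xi))-a(p)\big)\to\nabla a(p)\,D\xi\qquad\text{in }L^1(B_1).
\]
Hence \eqref{eq:H} implies $\tr(\nabla a(p)D)\ge-\Lambda$. Since $\nabla a(p)=W^{-1}(I+p\otimes p)^{-1}=W^{-1}JJ^T$, this trace equals $\tr A$.
\end{proof}

\section{Rigidity: Proofs of Theorems \ref{th:main}--\ref{th:surf}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}

By Proposition \ref{prop:adm}, $v$ is admissible. Consider a regular point to which Proposition \ref{prop:gauss} applies, and let $k_1\le\dots\le k_n$ be the eigenvalues of $A$. For $i\ne j$ the product $k_ik_j$ is a sectional curvature of $g$. If $k_1=-t<0$, then $|k_j|\le\kappa/t$ for $j\ge2$, and so
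\[
-\Lambda\le\tr A\le-t+\frac{(n-1)\kappa}{t}.
\]
It follows that $t\le\Lambda_*:=\Lambda+\sqrt{(n-1)\kappa}$. By \eqref{eq:A},
\[
D=WJ^{-T}AJ^{-1}\ge-\Lambda_*W(I+p\otimes p)\ge-\Lambda_*(1+L^2)^{3/2}I .
\]
Corollary \ref{cor:crit} gives (i). By (S1) almost every point is now regular, and Proposition \ref{prop:gauss} gives (ii).

Under the assumptions of (iii) we have $\tr A\ge0$, and the Ricci curvature $k_1(\tr A-k_1)$ in the first principal direction is nonnegative. This is impossible if $k_1<0$. Hence $D\ge0$ at almost every regular point, and Corollary \ref{cor:crit} applies with $c=0$. \qed

\subsection{Proof of Theorem \ref{th:flat}}

We work in a graph chart satisfying \eqref{eq:H}, and use Euclidean coordinates $y$ on the domain of $u$. Since $u$ is $C^1$ and $\Psi$ is bi-Lipschitz, $\Psi$ is a $C^1$ diffeomorphism and $v\in C^1$. By Theorem \ref{th:main}, $v$ is $c$-semiconvex for some $c>0$. Let $e_1,\dots,e_{n+1}$ be the coordinate vectors of $\R^{n+1}$, and put
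\[
f:=u\cdot e_{n+1},\qquad \phi:=f+c|y|^2 .
\]

\emph{Step 1.} We first prove a version of Liberman's lemma on geodesics of convex surfaces. Let $e\in\R^{n+1}$, and suppose that $0<N\cdot e\le m$ on a ball. We claim that $u\cdot e$ is $cm$-semiconvex on that ball.

The graph of $v_\e$ has normal $N_\e\to N$, and its second fundamental form is at least $-c$ times its metric. Its geodesics $\gamma$ therefore satisfy
\[
(\gamma\cdot e)''\ge-c\,|\gamma'|^2\,N_\e\cdot e
\]
wherever $N_\e\cdot e\ge0$. The metrics $I+\nabla v_\e\otimes\nabla v_\e$ converge locally uniformly to $I+\nabla v\otimes\nabla v$, which $\Psi$ identifies with the Euclidean metric in $y$. Hence the constant speed shortest paths between two nearby points converge uniformly to the image under $u$ of the corresponding segment. The differential inequality passes to the limit and proves the claim.

Taking $e=e_{n+1}$, we get $\nabla^2f\ge-cI$. Consequently $\nabla^2\phi\ge cI$ and
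\begin{equation}\label{eq:ford}
-\nabla^2\phi\le\nabla^2f\le\nabla^2\phi .
\end{equation}

\emph{Step 2.} Fix a point $y_0$ and $0<\eta<1$. Write $e_i=t_ie_{n+1}+\tau_i$ with $\tau_i\perp N(y_0)$. Then $1\le\sum_it_i^2\le1+L^2$, and
\[
u\cdot e_i=t_if+\psi_i,\qquad \psi_i:=u\cdot\tau_i .
\]
On a small ball around $y_0$ we have $0<N\cdot(\eta e_{n+1}\pm\tau_i)\le2\eta$. By Step 1, on that ball
\begin{equation}\label{eq:pord}
-\eta\nabla^2\phi\le\nabla^2\psi_i\le\eta\nabla^2\phi .
\end{equation}

We use an elementary inequality. Let $S$ be positive definite with eigenvalues $s_i$, and suppose that $-S\le X\le S$ and $-S\le Y\le S$. In an eigenbasis of $S$ the entries of $X$ and $Y$ are bounded by $\sqrt{s_is_j}$. Hence the polarization of $\cG$ satisfies $|\cG(X,Y)|\le C(n)\sigma_2(S)$. Applying this to the mollifications of \eqref{eq:ford} and \eqref{eq:pord}, we get
\[
\Big|\sum_i\cG\big(\nabla^2(u_\e\cdot e_i)\big)-\Big(\sum_it_i^2\Big)\cG(\nabla^2f_\e)\Big|\le C\eta\,\sigma_2(\nabla^2\phi_\e).
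\]
By \eqref{eq:R} the first sum equals $\cR(\nabla u_\e^T\nabla u_\e)$, which tends to $\cR(I)=0$ in distributions. Let $\mathfrak m$ be the Radon measure which, by (S2), is the limit of $\sigma_2(\nabla^2\phi_\e)$. We conclude that $\cR(\nabla f\otimes\nabla f)$ is a measure near $y_0$, and that there
\[
|\cR(\nabla f\otimes\nabla f)|\le C\eta\,\mathfrak m .
\]
Neither $C$ nor $\mathfrak m$ depends on $y_0$ or $\eta$. Hence $\cR(\nabla f\otimes\nabla f)=0$.

\emph{Step 3.} By Lemma \ref{lem:ruled}, each point lies in the relative interior of an $(n-1)$-dimensional disk $\Sigma$ on which $\nabla f$ is constant. Along a unit speed segment in $\Sigma$ we have $f''=0$ and $\phi''=2c$. Inequality \eqref{eq:pord} says that $\eta\phi\pm\psi_i$ is convex, so it can be restricted to the segment. It gives $|(u\cdot e_i)''|\le2c\eta$ near any point of the segment, for every $\eta$. Thus $u$ is affine on $\Sigma$.

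Let $\nu$ be a unit normal to $\Sigma$ in $\R^n$. Along $\Sigma$, the vectors $\partial_\nu u$ and $N$ form an orthonormal basis of the fixed $2$-plane orthogonal to $u(\Sigma)$. The projection of $e_{n+1}$ on this plane is nonzero, because $N\cdot e_{n+1}>0$. Since $\partial_\nu u\cdot e_{n+1}=\partial_\nu f$ is constant on $\Sigma$, the unit vector $\partial_\nu u$ takes at most two values there. Being continuous, it is constant. Hence $\nabla u$ is constant on $\Sigma$. \qed

\subsection{Proof of Theorem \ref{th:surf}}

A $C^1$ surface has \emph{bounded extrinsic curvature} if the sums $\sum_i\mathcal H^2(N(F_i))$ are bounded over all finite families of disjoint compact subsets $F_i$. A surface which has this property locally carries two mutually singular measures $\sigma^+$ and $\sigma^-$, its positive and negative extrinsic curvatures. We use the following theorems of Pogorelov \cite[Chapter IX, and Chapter III for (P4)]{Po}.
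\begin{itemize}
\item[(P1)] $\sigma^+-\sigma^-$ is the curvature measure of the intrinsic metric.
\item[(P2)] If $\sigma^+=\sigma^-=0$, then every point without a planar neighborhood lies on a straight generator, which extends to the boundary in both directions and along which the tangent plane is constant.
\item[(P3)] A closed surface with $\sigma^-=0$ and $\sigma^+\neq0$ is the boundary of a convex body.
\item[(P4)] An isometry between two closed convex surfaces extends to an isometry of $\R^3$.
\end{itemize}

By Theorem \ref{th:main}, each point has a graph chart in which $\varphi:=v+c|x|^2/2$ is convex and $C^1$ on a closed disk $\overline B$. The map $T:=\mathrm{id}+\nabla\varphi$ satisfies
\[
|T(x)-T(x')|^2\ge|x-x'|^2+|\nabla\varphi(x)-\nabla\varphi(x')|^2 .
\]
So $T$ is injective, and $\nabla v\circ T^{-1}$ is Lipschitz. Hence so is $N\circ T^{-1}$, where we view $N$ as a function of $x$. For disjoint compact sets $F_i\subset\overline B$ it follows that
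\[
\sum_i\mathcal H^2(N(F_i))\le C\sum_i|T(F_i)|\le C\,|T(\overline B)|<\infty .
\]
Thus $u$ has locally bounded extrinsic curvature. By (P1), $\sigma^+-\sigma^-=K_g\,dA$. As $\sigma^+$ and $\sigma^-$ are mutually singular, they are the positive and negative parts of $K_g\,dA$.

In case (i) both measures vanish, and (P2) applies. The preimage of a generator is a geodesic, hence a segment, and $u$ is affine on it. Since $N$ is constant along this segment, so is $\nabla u$. Likewise $u$ is affine wherever its image is planar. In case (ii) we have $\sigma^-=0$, and $\sigma^+\ne0$ by the Gauss--Bonnet theorem. The conclusion follows from (P3) and (P4). \qed

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{The very weak Monge--Amp\`ere equation}\label{app:MA}

\begin{proof}[Proof of Theorem \ref{th:MA}]
If $v$ is locally convex, both inequalities follow by mollification. Conversely, assume that $\Delta v\ge0$ and that $\mu:=\Det D^2v$ is a nonnegative measure. We show that $v$ is admissible. Property (A) holds with $\mathbf a=I$. For an affine function $\ell$ and $z=v-\ell$ we have $\Det D^2z=\mu$, that is,
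\begin{equation}\label{eq:vw}
\int\psi\,d\mu=-\frac12\int\cof\nabla^2\psi:\nabla z\otimes\nabla z\qquad\text{for }\psi\in C_c^\infty(\Omega).
\end{equation}
Let $B_{8r}(x)\Subset\Omega$ and $\mathcal E:=\int_{B_{8r}(x)}|\nabla z|^2$. Taking a cutoff function in \eqref{eq:vw} gives $\mu(B_{4r}(x))\le Cr^{-2}\mathcal E$.

Now fix $x'\in B_{2r}(x)$ and $\rho\le2r$, and put $\mathcal I(\rho):=\int_{B_\rho(x')}|\nabla z|^2$. Apply \eqref{eq:vw} to smooth radial approximations of $\psi=\frac12(\rho^2-|\cdot-\,x'|^2)_+$. For almost every $\rho$ we obtain
\[
2\int\psi\,d\mu=\mathcal I(\rho)-\rho\int_{\partial B_\rho(x')}|\partial_\tau z|^2 ,
\]
where $\partial_\tau$ is the tangential derivative. Hence $\mathcal I(\rho)\le\rho\,\mathcal I'(\rho)+\rho^2\mu(B_{4r}(x))$, which says that $(\mathcal I(\rho)/\rho)'\ge-Cr^{-2}\mathcal E$. Integrating from $\rho$ to $2r$, we find
\[
\mathcal I(\rho)\le C\,\frac{\rho}{r}\,\mathcal E .
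\]
By Morrey's Dirichlet growth theorem, $z$ has a continuous representative, and $[z]^2_{1/2;B_r(x)}\le Cr^{-1}\mathcal E$. This is (B) with $\theta=8$.

At a regular point $x$, subtract the tangent plane from $v$ and rescale. The resulting functions converge in $W^{1,2}$ to $\frac12\,y\cdot\nabla^2v(x)\,y$. Both distributional inequalities pass to the limit, so the trace and the determinant of $\nabla^2v(x)$ are nonnegative. Thus $\nabla^2v(x)\ge0$, and $v$ is locally convex by Corollary \ref{cor:crit}.
\end{proof}

\section{Mean curvature bounds in the barrier sense}\label{app:barrier}

For completeness we recall the standard passage from barriers to distributions.

\begin{lemma}
Let $v$ be Lipschitz. Suppose that $\dv a(\nabla\varphi)(x)\ge-\Lambda$ whenever $\varphi$ is smooth and $v-\varphi$ has a local maximum at $x$. Then \eqref{eq:H} holds.
\end{lemma}

\begin{proof}
On any relatively compact open subset, and for small $t>0$, consider
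\[
v^t(x):=\sup_y\Big(v(y)-\frac{|x-y|^2}{2t}\Big).
\]
These functions are semiconvex and uniformly Lipschitz. They satisfy the same barrier condition, because it is invariant under translations. By (S1), $\nabla a(\nabla v^t):\nabla^2v^t\ge-\Lambda$ almost everywhere. For fixed $t$, the functions $\dv a(\nabla(v^t)_\e)$ are bounded below uniformly in $\e$, and they converge a.e.\ to this expression. By Fatou's lemma, $v^t$ satisfies \eqref{eq:H}.

If $v$ is differentiable at $x$ and $y_t$ attains the supremum, then $(y_t-x)/t\to\nabla v(x)$. This quotient equals $\nabla v^t(x)$ whenever the latter exists. Hence $\nabla v^t\to\nabla v$ almost everywhere along any sequence $t\to0$, and \eqref{eq:H} follows by dominated convergence.
\end{proof}

\end{document}
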